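\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,thmtools,microtype}
\usepackage[dvipsnames]{xcolor}
\usepackage[margin=30mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\usepackage[noabbrev,capitalise]{cleveref}
\crefname{lem}{Lemma}{Lemmas}
\crefname{thm}{Theorem}{Theorems}
\crefname{cor}{Corollary}{Corollaries}
\crefname{obs}{Observation}{Observations}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\DD}{\mathcal{D}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\title{\bf Oriented Cycles in Strong Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
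An \defn{oriented cycle} is a digraph obtained from a cycle by giving each edge a direction. Cohen, Havet, Lochet and Nisse conjectured that every strongly connected digraph with sufficiently large chromatic number contains a subdivision of any given oriented cycle. We prove this conjecture, showing that chromatic number $20n^2$ suffices for every oriented cycle on $n$ vertices.

We also prove the bispindle conjecture of Cohen, Havet, Lochet and Lopes. For $k\geq 2$, every strongly connected digraph with chromatic number at least $64k$ has two vertices joined by three internally disjoint directed paths of length at least $k$, two in one direction and one in the other. This bound is optimal up to the constant factor, and it gives a linear bound for cycles with two blocks. Both proofs rest on a directed version of the layering argument that Illingworth and Wood use to find dominating $K_t$-models.
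\end{abstract}

\section{Introduction}

An \defn{oriented cycle} is a digraph obtained from a cycle on at least three vertices by giving each edge a direction. Unless it is a directed cycle, it splits into an even number of maximal directed paths, called its \defn{blocks}. A \defn{subdivision} of a digraph is obtained by replacing each arc $uv$ by a directed path from $u$ to $v$, where these paths are internally disjoint. Subdividing an oriented cycle thus lengthens its blocks but does not change their number. This paper studies when large chromatic number\footnote{Digraphs are finite, with no loops or parallel arcs. Two opposite arcs between the same vertices are allowed. The \defn{chromatic number} $\chi(D)$ of a digraph $D$ is that of its underlying undirected graph. A digraph is \defn{strong} if it is non-empty and has a directed path from each vertex to each other vertex.} forces a subdivision of a given oriented cycle.

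Burr~\cite{Burr80} showed that every digraph with chromatic number greater than $(n-1)^2$ contains every oriented tree on $n$ vertices. Cycles behave differently. Cohen, Havet, Lochet and Nisse~\cite{CHLN18} constructed acyclic digraphs with arbitrarily large chromatic number in which every oriented cycle has more than any prescribed number of blocks. On the other hand, Bondy~\cite{Bondy76} proved that every strong digraph $D$ with at least two vertices has a directed cycle of length at least $\chi(D)$. This led Cohen et al.~\cite{CHLN18} to conjecture that for every oriented cycle $C$, every \emph{strong} digraph with sufficiently large chromatic number contains a subdivision of $C$.

They proved the conjecture for cycles with two blocks and for the antidirected cycle on four vertices. Later work has dealt with further cycles in which several blocks are single arcs, such as four-block cycles with only one longer block~\cite{AlMniny21}. El Joubbeh~\cite{ElJoubbeh23} proved the conjecture for Hamiltonian digraphs, where chromatic number $3n$ suffices for cycles on $n$ vertices. To our knowledge, it was open for every cycle with at least four blocks, all of length at least 2. We prove the conjecture in full: every strong digraph with chromatic number at least $20n^2$ contains a subdivision of every oriented cycle on $n$ vertices (\cref{Cycles}).

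Now consider digraphs with more than one cycle. The \defn{bispindle} $B(k_1,k_2;k_3)$ consists of three internally disjoint directed paths between two vertices $x$ and $y$: two from $x$ to $y$ with lengths $k_1$ and $k_2$, and one from $y$ to $x$ with length $k_3$. Cohen, Havet, Lochet and Lopes~\cite{CHLL18} conjectured that every strong digraph with sufficiently large chromatic number contains a subdivision of $B(k_1,k_2;k_3)$, and proved the case $k_2=1$. They also showed that the analogous statement is false for three paths in the same direction, and for two paths in each direction. We prove their conjecture, with the bound $64\max\{k_1,k_2,k_3,2\}$ (\cref{Bispindles}). This is best possible up to the constant factor.

The bispindle theorem also applies to the cycle with two blocks of lengths $k$ and $\ell$. Addario-Berry, Havet and Thomass\'e~\cite{AHT07} asked whether, for $k+\ell\geq4$, chromatic number $k+\ell$ forces a subdivision of this cycle in a strong digraph. Cohen et al.~\cite{CHLN18} gave a bound of $O((k+\ell)^4)$, which Kim, Kim, Ma and Park~\cite{KKMP18} improved to $O((k+\ell)^2)$; see \cite{ZLWC26} for recent work on this question. We obtain $O(k+\ell)$ (\cref{TwoBlocks}).

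Our starting point is the work of Illingworth and Wood~\cite{IW24} on \defn{dominating $K_t$-models}. These are sequences of $t$ disjoint non-empty connected subgraphs, each containing a neighbour of every vertex in the later ones. Following Mader~\cite{Mader67}, they find such models using distance layers: some layer has at least half the chromatic number, and the earlier layers form a connected set that dominates it. The benefit of domination is that it does not matter where in the layer one works. For example, \emph{every} path in the layer with distinct ends closes up to a cycle through the earlier layers. This is the freedom we need, because Burr's theorem supplies an oriented path with the right blocks but gives no control over its ends.

In a digraph, distance layers have two defects. The earlier layers need not be strong, and an arc may jump back over many layers. We instead grow a chain of strong sets, each containing all the neighbours of the previous one (\cref{Layering}). The vertices added to restore strong connectivity need not be dominated. However, they can be chosen to lie on disjoint directed paths that lead to or from the previous set. This weaker form of domination turns out to be enough.

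\section{Basics}

For a set $A$ of vertices in a digraph $D$, we write $\chi(A)$ for $\chi(D[A])$, and we call $A$ \defn{strong} if $D[A]$ is strong. We often use that $\chi(A\cup B)\leq\chi(A)+\chi(B)$, and that $\chi(D)\leq\chi(D_1)\chi(D_2)$ whenever $D$ is the union of spanning subdigraphs $D_1$ and $D_2$. The \defn{length} of a path is its number of arcs. The \defn{reverse} of $D$ is obtained by reversing every arc.

To \defn{contract} a strong set $X$, replace it by a new vertex $r$. For each $v\notin X$, include the arc $vr$ if $v$ has an out-neighbour in $X$, and the arc $rv$ if $v$ has an in-neighbour in $X$. The result is denoted by \defn{$D/X$}, and it is strong if $D$ is. Also, if $A\subseteq V(D)\setminus X$ and $A\cup\{r\}$ is strong in $D/X$, then $A\cup X$ is strong in $D$.

Say a digraph is \defn{subcubic} if each vertex is incident with at most three arcs, of which at most two enter it and at most two leave it. Oriented cycles and bispindles are subcubic. The following fact is well known; see \cite{MS22} for example.

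\begin{obs}\label{Contract}
Let $H$ be a subcubic digraph, and let $X$ be a strong set in a digraph $D$. If $D/X$ contains a subdivision of $H$, then so does $D$.
\end{obs}

\begin{proof}
Let $H'$ be a subdivision of $H$ in $D/X$. We may assume that $H'$ contains the new vertex $r$ and, by symmetry, that at most one arc of $H'$ leaves $r$. Replace each arc of $H'$ at $r$ by a corresponding arc of $D$. Let $x_0\in X$ be the tail of the leaving arc, or any vertex of $X$ if there is no such arc. Take a spanning tree of $D[X]$ directed towards $x_0$, and extend each entering arc along this tree to $x_0$.

If there are two entering arcs, let $y$ be the first vertex of $X$ common to their extensions. Otherwise let $y=x_0$. Let $y$ play the role of $r$. The tree path from $y$ to $x_0$ is prepended to the leaving arc, or discarded if there is none. This gives a subdivision of $H'$ in $D$.
\end{proof}

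Illingworth and Wood~\cite{IW24} observed that a graph with chromatic number at least $t$ has disjoint non-empty sets $V_1,\dots,V_t$, each dominating all the later ones. They call this a \defn{dominating pseudo-$K_t$-model}. In an acyclic digraph, the direction in which each set dominates can be prescribed. The proof is the kernel argument of Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e~\cite{AHLRT13}.

\begin{lem}\label{Pseudo}
Let $G$ be an acyclic digraph with $\chi(G)\geq t\geq1$, and let $s_1,\dots,s_{t-1}\in\{+,-\}$. Then there are disjoint non-empty sets $V_1,\dots,V_t\subseteq V(G)$ such that for $i<j$, each vertex of $V_j$ has an out-neighbour in $V_i$ if $s_i=+$, and an in-neighbour in $V_i$ if $s_i=-$.
\end{lem}

\begin{proof}
We use induction on $t$, taking $V_1=V(G)$ if $t=1$. Let $t\geq2$. By symmetry, assume that $s_1=+$. Order $V(G)$ so that each vertex comes after all its out-neighbours. Consider the vertices in this order, and put a vertex into $V_1$ whenever none of its out-neighbours is in $V_1$. Then $V_1$ is non-empty and independent, and every other vertex has an out-neighbour in $V_1$. Since $\chi(G-V_1)\geq t-1$, induction applied to $G-V_1$ gives the remaining sets.
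\end{proof}

The case $\ell=0$ of the next result is from \cite{AHLRT13}.

\begin{cor}\label{Trees}
Let $F$ be an oriented tree on $m$ vertices, and let $\ell\geq0$. Every acyclic digraph with chromatic number at least $m+\ell$ contains a copy of $F$ in which each vertex starts a directed path of length $\ell$ having no other vertex in the copy.
\end{cor}

\begin{proof}
Label the vertices of $F$ as $u_1,\dots,u_m$ so that each $u_i$ with $i<m$ has exactly one neighbour $u_j$ with $j>i$. Let $s_{\ell+i}=+$ if the arc between them is $u_ju_i$, and let $s_{\ell+i}=-$ otherwise. Let $s_1=\dots=s_\ell=+$, and apply \cref{Pseudo} with $t=m+\ell$. For $i=m,m-1,\dots,1$ in turn, we can embed $u_i$ in $V_{\ell+i}$. Each vertex of the resulting copy starts a directed path that visits $V_\ell,V_{\ell-1},\dots,V_1$.
\end{proof}

\section{Layering}

This section reduces the problem of colouring a strong digraph to a problem about one vertex. A \defn{hull} of a vertex $r$ is a strong set that contains $r$ and every in-neighbour of $r$. In an undirected graph, the closed neighbourhood of $r$ is already connected. With closed neighbourhoods in place of hulls, the next proof becomes the distance-layer argument used in \cite{IW24,Mader67}.

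\begin{lem}\label{Layering}
Let $c\geq1$ be an integer, and let $\DD$ be a class of strong digraphs that is closed under taking reverses and contracting strong sets. Suppose that for every $D\in\DD$, every vertex $r$ of $D$ has a hull $Y$ with $\chi(Y\setminus\{r\})\leq c$. Then every digraph in $\DD$ is $4c$-colourable.
\end{lem}

\begin{proof}
Let $D\in\DD$. We construct strong sets $X_0\subsetneq X_1\subsetneq\dots$, where $X_0$ is any single vertex. Suppose that $X_i\neq V(D)$. Apply the hypothesis to the new vertex of $D/X_i$, both in $D/X_i$ and in its reverse. This gives sets $A_i,B_i\subseteq V(D)\setminus X_i$ such that:
\begin{itemize}[itemsep=0ex]
\item $X_i\cup A_i$ and $X_i\cup B_i$ are strong,
\item $\chi(A_i)\leq c$ and $\chi(B_i)\leq c$, and
\item every vertex outside $X_i$ that is adjacent to a vertex of $X_i$ is in $A_i\cup B_i$.
\end{itemize}
Let $X_{i+1}=X_i\cup A_i\cup B_i$. This set is strong, and it is larger than $X_i$ since $D$ is strong. So the process ends with $V(D)$.

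The layers $X_0,\,X_1\setminus X_0,\,X_2\setminus X_1,\dots$ partition $V(D)$, and each is $2c$-colourable. By the third property, the ends of each arc lie in the same layer or in consecutive layers. Alternating between two disjoint palettes of size $2c$ gives a $4c$-colouring of $D$.
\end{proof}

\section{Oriented Cycles}

This section proves the conjecture of Cohen, Havet, Lochet and Nisse. We will build a hull from directed paths, so we first bound the chromatic number of one such path. The next lemma is a variant of El Joubbeh's theorem on Hamiltonian digraphs~\cite{ElJoubbeh23}.

\begin{lem}\label{OnePath}
Let $C$ be an oriented cycle on $n$ vertices that is not directed, and let $D$ be a digraph containing no subdivision of $C$. Let $Q=v_1\dots v_m$ be a subpath of a directed cycle $Z$ in $D$, such that $D$ has no arc $v_iv_j$ with $j\geq i+2$. Then $\chi(V(Q))\leq 2(n-1)$.
\end{lem}

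\begin{proof}
Let $B$ be the acyclic digraph on $V(Q)$ consisting of the arcs $v_jv_i$ of $D$ with $i<j$. Since $D[V(Q)]=Q\cup B$, it suffices to show that $\chi(B)\leq n-1$. Assume that $\chi(B)\geq n$.

Let $w_1,u_1,\dots,w_b,u_b$ be the sinks and sources of $C$ in cyclic order, where the $w_i$ are the sinks and $w_{b+1}=w_1$. Let $p_i$ be the length of the block from $u_i$ to $w_i$, and let $q_i$ be the length of the other block starting at $u_i$, which ends at $w_{i+1}$. Thus $\sum_i(p_i+q_i)=n$.

Starting at $v_1$, choose consecutive disjoint intervals $I_1,J_1,\dots,I_b,J_b$ of $Q$, each as short as possible (and perhaps empty) subject to
\[
\chi(B[I_i])=p_i+1\qquad\text{and}\qquad\chi(B[J_i])=q_i-1.
\]
These intervals exist. Indeed, the prescribed values sum to $n$, adding a vertex raises the chromatic number by at most 1, and deleting an interval lowers the chromatic number of the remainder by at most the value prescribed for that interval.

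By \cref{Trees}, $B[I_i]$ contains a directed path $R_i$ of length $p_i$, say from $u'_i$ to $w'_i$. Its arcs run backwards along $Q$, so $V(R_i)$ lies in the subpath of $Q$ from $w'_i$ to $u'_i$. Let $Z_i$ be the subpath of $Z$ from $u'_i$ to $w'_{i+1}$, where $w'_{b+1}=w'_1$. The interior of $Z_i$ contains $J_i$, so $Z_i$ has length at least $q_i$. The paths $R_1,Z_1,\dots,R_b,Z_b$ are internally disjoint and form a subdivision of $C$, which is a contradiction.
\end{proof}

\begin{lem}\label{CycleHull}
Let $C$ be an oriented cycle on $n$ vertices that is not directed, and let $D$ be a strong digraph containing no subdivision of $C$. Then every vertex $r$ of $D$ has a hull $Y$ with $\chi(Y\setminus\{r\})<5n^2$.
\end{lem}

\begin{proof}
Let $Y_0=\{r\}$. Suppose that $Y_{j-1}$ is defined and that some in-neighbour of $r$ lies outside it. Let $Q_j$ be a shortest directed path in $D-Y_{j-1}$ whose first vertex has an in-neighbour in $Y_{j-1}$ and whose last vertex is an in-neighbour of $r$. Such a path exists since $D$ is strong. Let $Y_j=Y_{j-1}\cup V(Q_j)$. By induction each $Y_j$ is strong, so the process ends with a hull $Y$ of $r$. The paths $Q_1,Q_2,\dots$ partition $Y\setminus\{r\}$.

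Each $Q_j$ extends to a directed cycle through $r$, using a path in $D[Y_{j-1}]$. Since $Q_j$ is shortest, no arc skips forwards along it. So \cref{OnePath} gives
\begin{equation}\label{Inside}
\chi(V(Q_j))\leq 2(n-1).
\end{equation}
Let $S$ be the set of first vertices of the paths $Q_j$. Again since $Q_j$ is shortest,
\begin{equation}\label{Heads}
\text{every arc from $Q_i$ to $Q_j$ with $i<j$ has its head in $S$.}
\end{equation}

Fix a sink $z$ of $C$, and let $P=C-z$. So $P$ is an oriented path on $n-1\geq2$ vertices. Given a copy of $P$ in $D-r$, say an end of the copy \defn{escapes} if there is a directed path from this end to $r$ that contains no other vertex of the copy. Suppose that both ends escape. Follow one of the two paths until it first meets the other. The meeting vertex lies outside the copy, and it plays the role of $z$ in a subdivision of $C$. Thus
\begin{equation}\label{Escape}
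\text{no copy of $P$ in $D-r$ has two escaping ends.}
\tag{$\dagger$}
\end{equation}

First consider $S$. In any copy of $P$ in $D[S]$, each end escapes along the path $Q_j$ that it starts, since that path has no other vertex in $S$. So $D[S]$ contains no copy of $P$. Order $S$ arbitrarily, and split $D[S]$ into the forward arcs and the backward arcs. Both parts are acyclic, so each is $(n-2)$-colourable by \cref{Trees}. Hence
\begin{equation}\label{Starts}
\chi(S)\leq(n-2)^2.
\end{equation}

Now let $G$ be the digraph on $Y\setminus\{r\}$ consisting of all arcs from $Q_j$ to $Q_i$ with $i<j$. Along a directed walk in $G$ the index strictly decreases, so $G$ is acyclic. Suppose that $\chi(G)\geq2n-2$. By \cref{Trees}, $G$ contains a copy $P'$ of $P$ in which each end $x$ starts a directed path $R_x\subseteq G$ of length $n-1$ with no other vertex in $P'$. The $n$ vertices of $R_x$ lie on $n$ different paths $Q_j$, whereas $P'$ meets at most $n-1$ of these paths. So $R_x$ meets some $Q_j$ that is disjoint from $P'$. Following $R_x$ to $Q_j$, then $Q_j$ to its last vertex, and then the arc to $r$, we see that $x$ escapes. This holds for both ends of $P'$, contradicting \eqref{Escape}. Hence $\chi(G)\leq2n-3$.

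By \eqref{Heads}, every arc with both ends in $Y\setminus(S\cup\{r\})$ either belongs to $G$ or has both ends on the same $Q_j$. Combining the bound on $\chi(G)$ with \eqref{Inside} and \eqref{Starts},
\[
\chi(Y\setminus\{r\})\leq(n-2)^2+2(n-1)(2n-3)<5n^2.\qedhere
\]
\end{proof}

\begin{thm}\label{Cycles}
For $n\geq3$, every strong digraph with chromatic number at least $20n^2$ contains a subdivision of every oriented cycle on $n$ vertices.
\end{thm}

\begin{proof}
For the directed cycle, this follows from Bondy's theorem~\cite{Bondy76} stated in the introduction. Let $\DD$ be the class of strong digraphs $D$ for which there is a non-directed oriented cycle on $n$ vertices with no subdivision in $D$. This class is closed under taking reverses, and \cref{Contract} shows that it is closed under contracting strong sets. By \cref{CycleHull}, we may apply \cref{Layering} with $c=5n^2-1$. So every digraph in $\DD$ has chromatic number less than $20n^2$.
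\end{proof}

\section{Bispindles}

This section proves the conjecture of Cohen, Havet, Lochet and Lopes. To obtain a linear bound we use a different hull, built from a tree that is as deep as possible. This choice of tree is due to El Sahili and Kouider~\cite{EK07}, who used it to find paths with two blocks.

Fix an integer $k\geq2$, and call a subdivision of $B(k,k;k)$ a \defn{long bispindle}. For the next two lemmas, let $D$ be a strong digraph with no long bispindle, and let $r\in V(D)$.

Consider the spanning trees of $D$ directed away from $r$. The \defn{depth} $d(v)$ of a vertex $v$ in such a tree is the length of the tree path from $r$ to $v$. Each vertex counts as its own ancestor and descendant. Choose a tree that maximises the sum of the depths. Then
\begin{equation}\label{Deeper}
\text{if $uv$ is an arc and $v$ is not an ancestor of $u$, then $d(v)>d(u)$.}
\tag{$\ddagger$}
\end{equation}
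Otherwise, making $u$ the parent of $v$ would increase the depth of every descendant of $v$ and leave the other depths unchanged.

Let $Y$ consist of $r$ and all ancestors of in-neighbours of $r$. Let $T$ be the subtree with vertex set $Y$. From now on, ancestors, descendants and children refer to $T$. If $u$ is an ancestor of $v$, then $T[u,v]$ denotes the directed path in $T$ from $u$ to $v$.

For $v\in Y\setminus\{r\}$, a longest directed path in $T$ starting at $v$ ends at an in-neighbour of $r$. Fix such a path and append $r$ to it. Call the result the \defn{exit} $E_v$ of $v$, and let $h(v)\geq1$ be its length. The exits show that $Y$ is a hull of $r$. Note that $h(v)\geq h(w)+d(w)-d(v)$ for each descendant $w$ of $v$. We cover $Y\setminus\{r\}$ by the following three subsets:
\[
L_1=\{v: d(v)<k\},\qquad L_2=\{v: h(v)<k\},\qquad L_3=\{v: d(v)\geq k,\ h(v)\geq k\}.
\]

\begin{lem}\label{Shallow}
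$\chi(L_1)\leq k-1$ and $\chi(L_2)\leq3k-3$.
\end{lem}

\begin{proof}
By \eqref{Deeper}, vertices of equal depth are non-adjacent. This proves the first bound.

Let $G$ be the acyclic digraph on $L_2$ consisting of the arcs $uv$ with $d(v)>d(u)$. Suppose that $G$ has a directed path $v_0v_1\dots v_{3k-3}$. Let $i$ be the least index such that $v_i$ is an ancestor of $v_{2k-2}$. Then $i\leq2k-2$, and
\[
k-1\geq h(v_i)\geq 1+d(v_{2k-2})-d(v_i)\geq 2k-1-i,
\]
so $i\geq k$. By the choice of $i$, none of $v_0,\dots,v_{i-1}$ is an ancestor of $v_i$. Let $x$ be the deepest common ancestor of $v_0$ and $v_i$. Consider the following directed paths:
\begin{itemize}[itemsep=0ex]
\item $T[x,v_0]$ followed by $v_0v_1\dots v_i$;
\item $T[x,v_i]$;
\item $v_iv_{i+1}\dots v_{i+k-1}$, followed by $E_{v_{i+k-1}}$ and then $T[r,x]$.
\end{itemize}
The first two run from $x$ to $v_i$ and are internally disjoint. Both have length at least $k$, since $d(v_i)-d(x)\geq i\geq k$. The third runs from $v_i$ to $x$ and also has length at least $k$. Its internal vertices have depth greater than $d(v_i)$ or less than $d(x)$, so they avoid the first two paths. We have found a long bispindle, which is a contradiction.

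So every directed path in $G$ has at most $3k-3$ vertices. Colour each $v\in L_2$ by the number of vertices in a longest directed path in $G$ starting at $v$. Let $uv$ be an arc of $D[L_2]$. If $uv$ is not in $G$, then $v$ is an ancestor of $u$ by \eqref{Deeper}. In this case $T[v,u]\subseteq G$, because every descendant of $v$ is in $L_2$. Either way, $u$ and $v$ are joined by a directed path in the acyclic digraph $G$, so they receive different colours.
\end{proof}

The next proof uses crossing chords of a directed cycle, a standard device in the Hamiltonian case; see \cite{AG20} for example.

\begin{lem}\label{Deep}
$\chi(L_3)\leq12k$.
\end{lem}

\begin{proof}
Partition $L_3$ according to depth modulo $2k$. Let $W$ be one of the parts, and let $H$ be the underlying graph of $D[W]$. It suffices to show that $H$ is 6-colourable. Say $a$ is \defn{above} $u$, and $u$ is \defn{below} $a$, if $a$ is an ancestor of $u$ and $a\neq u$. If also $a,u\in W$, then $T[a,u]$ has length at least $2k$. We claim the following.
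\begin{enumerate}[(a),itemsep=0ex]
\item Each edge of $H$ has one end above the other.
\item Let $au$ be an edge of $H$ with $a$ above $u$. Then every vertex $x$ of $T[a,u]$ with $d(a)+k\leq d(x)\leq d(u)-k$ has exactly one child.
\item There are no edges $a_1a_3$ and $a_2a_4$ in $H$ such that $a_i$ is above $a_{i+1}$ for each $i\in\{1,2,3\}$.
\end{enumerate}

Suppose that (a) fails for an arc $uv$. Then $u$ and $v$ have no common descendant, and no descendant of $v$ is an ancestor of $u$. So the three paths $E_u$, $uv\cup E_v$ and $T[r,u]$ are internally disjoint. Since $u,v\in L_3$, they form a long bispindle between $u$ and $r$.

Suppose that (b) fails, so $x$ has a child $x'$ outside $T[a,u]$. If $au$ is an arc of $D$, then
\[
au\cup E_u,\qquad T[a,x']\cup E_{x'},\qquad T[r,a]
\]
form a long bispindle between $a$ and $r$. Otherwise $ua$ is an arc of $D$, and
\[
T[x,u]\cup ua,\qquad xx'\cup E_{x'}\cup T[r,a],\qquad T[a,x]
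\]
form a long bispindle between $x$ and $a$.

Suppose that (c) fails. The vertices $a_1,\dots,a_4$ divide the directed cycle $Z=T[r,a_4]\cup E_{a_4}$ into four paths. Three have length at least $2k$, and the fourth has length at least $d(a_1)\geq k$. Choose arcs of $D$ corresponding to $a_1a_3$ and $a_2a_4$. Whatever their directions, they can be named $pq$ and $p'q'$ so that $p,p',q,q'$ appear in this cyclic order along $Z$. Writing $Z[u,v]$ for the subpath of $Z$ from $u$ to $v$, the paths
\[
pq\cup Z[q,q'],\qquad Z[p,p']\cup p'q',\qquad Z[q',p]
\]
form a long bispindle between $p$ and $q'$. This proves (a), (b) and (c).

For each $u\in W$ that has a neighbour in $H$ above it, colour red the edge from $u$ to the highest such neighbour. Colour the other edges of $H$ blue. The red edges form a forest, since a deepest vertex on a red cycle would have two red edges going up. It remains to show that the blue graph is 3-colourable.

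Let $au$ be a blue edge with $a$ above $u$. Then $u$ has a neighbour above $a$, whose depth is at most $d(a)-2k$. Applying (b) to the edge from $u$ to this neighbour shows that
\begin{equation}\label{Bare}
\text{each ancestor $x$ of $u$ with $d(a)-k\leq d(x)\leq d(u)-k$ has exactly one child.}
\end{equation}
Let $A$ be the set of upper ends of blue edges. If $u\in A$, then applying \eqref{Bare} to a blue edge going down from $u$ shows that each ancestor $x$ of $u$ with $d(x)\geq d(u)-k$ has exactly one child. Hence, if $au$ is a blue edge with $a$ above $u$ and $u\in A$, then \emph{every} vertex of $T[a,u]$ has exactly one child.

Suppose that a vertex $a$ has blue edges to two vertices $u,u'\in A$ below it. Neither $T[a,u]$ nor $T[a,u']$ contains a vertex with two children, so one of these paths contains the other. Say $u$ is above $u'$. Since $au$ is blue, $u$ has a neighbour $a'$ above $a$. The edges $a'u$ and $au'$ now contradict (c).

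Thus each vertex of $A$ has at most one blue edge to a vertex of $A$ below it. By considering a vertex of least depth on a cycle, we see that the blue edges within $A$ form a forest. No blue edge has both ends outside $A$. So the blue graph is 3-colourable, and $\chi(H)\leq2\cdot3=6$.
\end{proof}

\begin{thm}\label{Bispindles}
For $k\geq2$, every strong digraph with chromatic number at least $64k$ contains a subdivision of $B(k,k;k)$, and hence of $B(k_1,k_2;k_3)$ for all $k_1,k_2,k_3\in\{1,\dots,k\}$.
\end{thm}

\begin{proof}
Let $\DD$ be the class of strong digraphs with no long bispindle. Since $B(k,k;k)$ is isomorphic to its reverse, $\DD$ is closed under taking reverses. It is closed under contracting strong sets by \cref{Contract}. By \cref{Shallow,Deep}, every vertex $r$ of a digraph in $\DD$ has a hull $Y$ with
\[
\chi(Y\setminus\{r\})\leq(k-1)+(3k-3)+12k=16k-4.
\]
By \cref{Layering}, every digraph in $\DD$ is $(64k-16)$-colourable.
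\end{proof}

The bispindle $B(k,k;k)$ has $3k-1$ vertices. So a strong tournament on $3k-2$ vertices shows that \cref{Bispindles} is tight up to the constant factor. Deleting the return path from a long bispindle gives the following.

\begin{cor}\label{TwoBlocks}
Let $k\geq\ell\geq1$ with $k\geq2$. Every strong digraph with chromatic number at least $64k$ contains a subdivision of the cycle with two blocks of lengths $k$ and $\ell$.
\end{cor}

\section{Open Problems}

Several questions remain.

\begin{itemize}
\item Can $20n^2$ be replaced by $O(n)$ in \cref{Cycles}? This would imply that every digraph, strong or not, with chromatic number at least some constant times $n$ contains a subdivision of every oriented path $P$ on $n$ vertices. To see this, add a vertex joined in both directions to all others, and consider a cycle containing two disjoint copies of $P$. Aboulker et al.~\cite{ACHLMT19} conjectured that $2n-2$ suffices for subdivisions of all oriented trees on $n$ vertices.

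\item Is the bound in \cref{Cycles} linear in $n$ when the number of blocks is fixed? \Cref{TwoBlocks} answers this for two blocks.

\item For which digraphs $H$ does every strong digraph with sufficiently large chromatic number contain a subdivision of $H$? Oriented forests, oriented cycles and the bispindles $B(k_1,k_2;k_3)$ have this property, while the constructions in \cite{CHLL18} rule out many other digraphs.
\end{itemize}

\end{document}
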